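\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\A}{\mathcal A}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\MG}{\mathrm{MG}}
\newcommand{\ONE}{\textup{\textsc{one}}}
\newcommand{\TWO}{\textup{\textsc{two}}}
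\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\gch}{\ensuremath{\mathsf{GCH}}}
\newcommand{\sch}{\ensuremath{\mathsf{SCH}}}

\begin{document}

\title{The $k$-tactic hierarchy for covering games need not collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{91A44, 03E05, 03E02}
\keywords{meager-nowhere dense games, $k$-tactics, non-special trees, rayless graphs}

\begin{abstract}
In the monotonic game on a free ideal $J$, player \ONE{} chooses a strictly increasing sequence of countable unions of members of $J$, and player \TWO{} tries to cover them using one member of $J$ per inning. Scheepers asked in 1992 whether, for each $k$, there is an ideal for which \TWO{} has a winning $(k+1)$-tactic but no winning $k$-tactic. We prove that the answer is yes, assuming the Singular Cardinals Hypothesis.

One instance of this hypothesis suffices, so a negative answer would require it to fail at a proper class of cardinals. For the version of the game in which \ONE{} must choose from a prescribed family of sets, we obtain the same conclusion in \zfc.
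\end{abstract}

\maketitle

\section{Introduction}

Suppose one player names larger and larger meager subsets of $\mathbb R$, and a second player tries to cover them all by answering each with a nowhere dense set. If the second player remembers the whole play, she wins by bookkeeping. It is much less clear what she can do with a \emph{$k$-tactic}, a strategy that sees only her opponent's last $k$ moves.

Scheepers \cite{S1} introduced this game, for an arbitrary free ideal $J$ in place of the nowhere dense sets, and called it the \emph{monotonic game} $\MG(J)$. It grew out of Debs' example \cite{Debs} and Telg\'arsky's conjecture \cite{Telgarsky} on $k$-tactics in the Banach--Mazur game. Problem 1 of \cite{S1}, recalled in \cite{BJS}, asks whether every additional move of memory can matter:
\begin{quote}
Is there, for each $k$, a free ideal $J_k$ such that \TWO{} has a winning $(k+1)$-tactic in $\MG(J_k)$, but no winning $k$-tactic?
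\end{quote}

The case $k=1$ is easy. For $k=2$, Scheepers showed that under the Continuum Hypothesis the nowhere dense ideal is an example \cite[Corollary 10]{S1}. This ideal can go no further: as explained in \cite{BJS}, a theorem of Scheepers implies that if \TWO{} has a winning $k$-tactic in its game for some $k$, then she has a winning $3$-tactic. Winning tactics for many other ideals were constructed by Bartoszy\'nski, Just, and Scheepers \cite{BJS}, and for the ideal of finite sets by Koszmider \cite{Koszmider}. We know of no earlier example, under any hypothesis, for any $k \geq 3$. We obtain examples for all $k$ from the Singular Cardinals Hypothesis (\sch).

\begin{maintheorem}
Assume \sch. For every $k \geq 1$ there is a free ideal $J_k$ such that \TWO{} has a winning $(k+1)$-tactic in $\MG(J_k)$, but no winning $k$-tactic.
\end{maintheorem}

\noindent What we actually use (see Theorem~\ref{thm:main}) is a single cardinal $\mu$ with $\mu^{\cc^+} = \mu$ and $2^\mu = \mu^+$. There is such a cardinal if $0^\sharp$ does not exist, and also if there is a strongly compact cardinal. We do not know whether the hypothesis can be removed altogether.

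The ideals are designed so that \TWO's real task is to build an infinite path in a complete graph, finitely many edges at a time. From two consecutive moves of \ONE{} she can usually decode a fresh vertex, and she draws an edge whenever two such vertices are in view together. However, \ONE{} can make up to $k-2$ steps in a row from which no vertex is decoded. A $(k+1)$-tactic sees across these gaps. A $k$-tactic does not, and a partition theorem for non-special trees shows that it cannot make up for this in any other way. The use of infinite paths and partition relations to analyze tactics goes back to the $\w$-path partition relation of \cite{S1,BJS}.

The main difficulty is that \ONE{} may play any subset of a legal move, and any countable union of legal moves. He can therefore climb many branches of a tree at once, and we must keep him from stringing together the gaps belonging to different branches. For this we construct what we call a thin tree, in which the tallest branch in play supplies vertices for all the others.

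Section~\ref{sec:game} contains a criterion for the existence of a winning tactic, a criterion for its non-existence, and \zfc{} examples for $k \leq 2$. In Section~\ref{sec:thin} we introduce thin trees and prove the main theorem. Section~\ref{sec:zfc} shows that no hypothesis beyond \zfc{} is needed if we may restrict \ONE's moves.

\section{The monotonic game}\label{sec:game}

A \emph{free ideal} on a set $S$ is a family $J$ of subsets of $S$ that is closed under subsets and finite unions, contains every singleton, and does not contain $S$. The family of countable unions of members of $J$ is denoted $\gen J$.

\begin{definition}
In inning $n<\w$ of $\MG(J)$, player \ONE{} chooses $O_n \in \gen J$, and player \TWO{} responds with $T_n \in J$. It is required that $O_n \subsetneq O_{n+1}$ for all $n$. Player \TWO{} wins if $\bigcup_{n} O_n \sub \bigcup_{n} T_n$. Given $\A \sub \gen J$, we write $\MG(\A,J)$ for the game in which every $O_n$ must belong to $\A$.

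A \emph{$k$-tactic} for \TWO{} is a strategy of the form
$$T_n = F(O_{\max\{0,n-k+1\}},\dots,O_n).$$
A \emph{step} is a pair $(O,O')$ of legal moves for \ONE{} with $O \subsetneq O'$. The steps of a play are the pairs $(O_n,O_{n+1})$.
\end{definition}

Throughout the paper, $\theta = \cc^+$. Thus $\theta$ is regular and $\theta^{\aleph_0} = \theta$. A \emph{graph} is a subset of $[\theta]^2$. A \emph{ray} is a graph of the form $\set{\{a_n,a_{n+1}\}}{n<\w}$ with the $a_n$ distinct, and a graph is \emph{rayless} if it contains no ray.

Let $Y$ be the set of all countable rayless graphs, and note that $|Y| = \theta$. For $e \in [\theta]^2$ let
$$K_e = \set{y \in Y}{e \notin y},$$
and let $I$ consist of those subsets of $Y$ that are covered by finitely many $K_e$. Every singleton is in $I$, and $Y \notin I$ because every finite graph belongs to $Y$. On the other hand,
\begin{equation}
\textstyle Y = \bigcup_{e \in H} K_e \quad \text{whenever $H$ is a ray.} \tag{$*$}
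\end{equation}

\begin{definition}
Let $Z$ be a set, regarded as disjoint from $Y$. Let $P$ be a family of subsets of $Z$ that contains the singletons and is closed under subsets and countable unions. (We allow $Z \in P$.) Define
$$J(P) = \set{A \sub Y \cup Z}{A \cap Y \in I \text{ and } A \cap Z \in P}.$$
\end{definition}

This is a free ideal on $Y \cup Z$. By $(*)$, a set $O \sub Y \cup Z$ belongs to $\gen{J(P)}$ if and only if $O \cap Z \in P$. Our first lemma describes how \TWO{} can win for such an ideal.

\begin{lemma}\label{lem:win}
Let $J = J(P)$, $\A \sub \gen J$, and $m<\w$. Suppose some steps are assigned \emph{tags}, from a set of size at most $\theta$, so that in every play of $\MG(\A,J)$,
\begin{enumerate}
\item each tag occurs at only finitely many steps, and
\item among any $m+1$ consecutive steps, at least one is tagged.
\end{enumerate}
Then \TWO{} has a winning $(m+3)$-tactic in $\MG(\A,J)$.
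\end{lemma}

\begin{proof}
We may assume the tags are members of $\theta$. In inning $n$, let $V_n$ be the set of tags of the steps formed by \ONE's last $m+3$ moves (or by all his moves, if there are fewer). Let \TWO{} play
$$\textstyle T_n = (O_n \cap Z) \cup \bigcup \set{K_e}{e \in [V_n]^2}.$$
This is a member of $J$, and these responses cover $Z \cap \bigcup_n O_n$.

List the tags occurring in the play, in order, as $a_0,a_1,\dots$. By (2), this list is infinite, and two successive tagged steps are separated by at most $m$ other steps. Both are therefore visible within $m+3$ consecutive moves, so for each $i$ there is an $n$ with $a_i,a_{i+1} \in V_n$. The graph
$$\set{\{a_i,a_{i+1}\}}{i<\w \text{ and } a_i \neq a_{i+1}}$$
is connected, and by (1) it is infinite and locally finite. By K\H{o}nig's lemma it contains a ray. Hence $Y \sub \bigcup_n T_n$ by $(*)$.
\end{proof}

We turn next to \ONE. A \emph{tree} is a strict partial order $(T,\prec)$ in which the predecessors of each node are well ordered. We call a subset of a tree \emph{special} if it admits a function into $\theta$ that is one-to-one on every chain. The next lemma combines the $\Delta$-system lemma with the Erd\H{o}s--Rado argument for non-special trees. That argument is known (see Todor\v{c}evi\'c \cite{Todorcevic}), but we include it for completeness.

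\begin{lemma}\label{lem:partition}
Let $T$ be a non-special tree, and let $V(s,t)$ be a finite subset of $\theta$ for each $s \prec t$ in $T$. There are nodes $t_0 \prec t_1 \prec \cdots$, with some node strictly between $t_n$ and $t_{n+1}$ for each $n$, such that $\bigcup_n [V(t_n,t_{n+1})]^2$ is rayless.
\end{lemma}

\begin{proof}
For $t \in T$, recursively let $u^t_\alpha$ be the least $u \preceq t$ such that
$$u^t_\xi \prec u \quad \text{and} \quad V(u^t_\xi,u) = V(u^t_\xi,t) \qquad \text{for all } \xi<\alpha.$$
The node $t$ satisfies these conditions unless it has already been chosen. We stop at the ordinal $\alpha(t)$ for which $u^t_{\alpha(t)} = t$.

We claim that $\alpha(t) \geq \w_1$ for some $t$. If not, then the function
$$f(t) = \seq{V(u^t_\xi,t)}{\xi<\alpha(t)}$$
takes at most $\theta$ values. As $T$ is not special, there are $s \prec t$ with $f(s) = f(t)$; in particular $\alpha(s) = \alpha(t)$. By induction, $u^s_\alpha = u^t_\alpha$ for all $\alpha \leq \alpha(s)$. Indeed, the conditions imposed on $u$ at stage $\alpha$ are the same for $s$ and for $t$, and they are met by some $u \preceq s$. Taking $\alpha = \alpha(s)$ gives $s=t$, a contradiction.

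Fix $t$ with $\alpha(t) \geq \w_1$, and write $u_\alpha = u^t_\alpha$ and $V_\alpha = V(u_\alpha,t)$ for $\alpha<\w_1$. Then $V(u_\alpha,u_\beta) = V_\alpha$ whenever $\alpha<\beta<\w_1$. By the $\Delta$-system lemma, there are a finite set $R$ and countable ordinals $\alpha_n$, with $\alpha_n + 1 < \alpha_{n+1}$, such that the sets $V_{\alpha_n} \setminus R$ are pairwise disjoint. Let $t_n = u_{\alpha_n}$. A ray in $\bigcup_n [V_{\alpha_n}]^2$ would have a tail avoiding $R$, and this tail would be confined to a single finite set $V_{\alpha_n} \setminus R$. So there is no such ray.
\end{proof}

\begin{lemma}\label{lem:lose}
Let $J = J(P)$, $\A \sub \gen J$, and $m<\w$. Suppose $T$ is a non-special tree, and $B(t,j) \in \A$ for $t \in T$ and $j \leq m$, where
\begin{enumerate}
\item $Y \sub B(t,0) \subsetneq B(t,1) \subsetneq \dots \subsetneq B(t,m)$ for all $t$, and
\item $B(s,m) \subsetneq B(t,0)$ whenever $s \prec r \prec t$ for some $r$.
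\end{enumerate}
Then \TWO{} has no winning $(m+2)$-tactic in $\MG(\A,J)$.
\end{lemma}

\begin{proof}
Let $F$ be an $(m+2)$-tactic. Suppose $s \prec t$, with a node strictly between them, and consider the strictly increasing sequence
$$B(s,0),\dots,B(s,m),B(t,0),\dots,B(t,m).$$
It has only finitely many segments $w$ of at most $m+2$ consecutive terms, and $F(w) \cap Y \in I$ for each of them. Thus there is a finite $V(s,t) \sub \theta$ such that
$$\textstyle F(w) \cap Y \sub \bigcup \set{K_e}{e \in [V(s,t)]^2} \quad \text{for all these } w.$$
For the remaining pairs $s \prec t$, let $V(s,t) = \emptyset$.

Take $t_0 \prec t_1 \prec \cdots$ as in Lemma~\ref{lem:partition}, and let $y = \bigcup_n [V(t_n,t_{n+1})]^2$. Then $y \in Y$. Let \ONE{} play the blocks $B(t_n,0),\dots,B(t_n,m)$ one after another. Each block has $m+1$ terms, so any $m+2$ or fewer consecutive moves lie within two consecutive blocks. It follows that each response of \TWO{} meets $Y$ inside a union of sets $K_e$ with $e \in y$. No such set contains $y$. But $y$ belongs to \ONE's first move, so \TWO{} loses.
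\end{proof}

We close this section with \zfc{} examples for the two smallest values of $k$.

\begin{example}\label{ex:one}
Let $J_1$ be the ideal of finite subsets of $\w$. In any play, the numbers $\min(O_{n+1} \setminus O_n)$ are distinct. So answering the step $(O,O')$ with $\{0,\dots,\min(O' \setminus O)\}$ is a winning $2$-tactic.

Now let $F$ be a $1$-tactic, and use Dedekind cuts to find infinite sets $A_r \sub \w$, for $r \in \mathbb R$, that increase strictly with $r$. The finite set $F(A_r)$ is the same for uncountably many $r$, hence for some increasing sequence of reals $r_n$. By playing the sets $A_{r_n}$, \ONE{} defeats $F$.
\end{example}

\begin{example}\label{ex:two}
Let $T^*$ be the tree of all one-to-one functions from an ordinal into $\theta$ whose range omits infinitely many members of $\theta$, ordered by extension. By an argument of Kurepa \cite{Kurepa}, $T^*$ is not special: if $f \colon T^* \to \theta$ were one-to-one on chains, then the recursion $t(\alpha) = 2 \cdot f(t \rest \alpha)$ would produce an injection from $\theta^+$ into the even ordinals below $\theta$.

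Let $Z = \theta$, let $P$ be the power set of $Z$, and let $J_2 = J(P)$. Tag each step $(O,O')$ with a point of $O' \setminus O$. Lemma~\ref{lem:win}, with $m=0$, gives \TWO{} a winning $3$-tactic in $\MG(J_2)$. Lemma~\ref{lem:lose}, with $m=0$ and $B(t,0) = Y \cup \ran(t)$ for $t \in T^*$, shows that she has no winning $2$-tactic.
\end{example}

\section{Thin trees, and the proof of the main theorem}\label{sec:thin}

The \emph{support} of a function $t$ with values in $\theta$ is $\set{\beta}{t(\beta) \neq 0}$.

\begin{definition}\label{def:thin}
Let $D$ be a set of limit ordinals, and let $t_\delta \colon \delta \to \theta$ for each $\delta \in D$. Write $\gamma \prec \delta$ if $t_\gamma \subsetneq t_\delta$. We call $\seq{t_\delta}{\delta \in D}$ a \emph{thin tree} if
\begin{enumerate}
\item each $t_\delta$ has support unbounded in $\delta$, and is one-to-one on its support;
\item the tree $(D,\prec)$ is not special;
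\item $D \cap \delta$ is special for every $\delta \in D$.
\end{enumerate}
\end{definition}

The name refers to the fact that there is at most one function of each length. We first show that thin trees give the ideals we want, and then we construct one. For the first part we need a special case of Fodor's theorem on set mappings \cite{Fodor}.

\begin{lemma}\label{lem:color}
For every set $W$ there is a function $\chi \colon [W]^{\leq \aleph_0} \to \theta$ such that $\chi(A) \neq \chi(B)$ whenever $A \subsetneq B$.
\end{lemma}

\begin{proof}
List the countable subsets of $W$ in a transfinite sequence $\langle A_\xi \rangle$. At stage $\xi$, color all the subsets of $A_\xi$ that are still uncolored. Give them distinct colors, none of which was used at an earlier stage for a subset of $A_\xi$. This is possible because $A_\xi$ has at most $\cc<\theta$ subsets. If $A \subsetneq B$ and $B$ is colored at stage $\xi$, then $A \sub A_\xi$. So $A$ is colored at or before stage $\xi$, and in either case $\chi(A) \neq \chi(B)$.
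\end{proof}

\begin{theorem}\label{thm:ideal}
Suppose there is a thin tree. Then for every $k \geq 3$ there is a free ideal $J_k$ such that \TWO{} has a winning $(k+1)$-tactic in $\MG(J_k)$, but no winning $k$-tactic.
\end{theorem}

\begin{proof}
Let $\seq{t_\delta}{\delta \in D}$ be a thin tree. Let $m = k-2$, identified with $\{0,\dots,m-1\}$, and let $Z = D \times m$. For $O \sub Y \cup Z$, define
$$X(O) = \set{\gamma \in D}{(\gamma,j) \in O \text{ for some } j<m}.$$
Call a subset of $D$ \emph{narrow} if it is a union of countably many $\prec$-chains. Let $P = \set{A \sub Z}{X(A) \text{ is narrow}}$, and let $J_k = J(P)$. Thus \ONE{} may play precisely those $O$ for which $X(O)$ is narrow.

To see that \TWO{} has no winning $k$-tactic, apply Lemma~\ref{lem:lose} to the tree $(D,\prec)$ and the sets
$$B(\delta,j) = Y \cup \big( \set{\gamma}{\gamma \prec \delta} \times m \big) \cup \big( \{\delta\} \times j \big), \qquad \delta \in D, \ j \leq m.$$
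These are legal moves because $X(B(\delta,j))$ is a chain, and they satisfy conditions (1) and (2) of that lemma.

It remains to find a winning $(k+1)$-tactic, and by Lemma~\ref{lem:win} it is enough to define suitable tags. In what follows, ``least'', ``largest'', and ``above'' refer to the usual order on the ordinals, while ``chain'' and ``comparable'' refer to $\prec$.

We begin by splitting narrow sets into chains in a canonical way. If $\gamma,\delta \in D$ are incomparable, let $\Delta(\gamma,\delta)$ be the least $\beta < \min\{\gamma,\delta\}$ with $t_\gamma(\beta) \neq t_\delta(\beta)$. For narrow $X \sub D$, let
$$C(X) = \set{\Delta(\gamma,\delta)}{\gamma,\delta \in X \text{ are incomparable}}.$$
Clearly $X \sub X'$ implies $C(X) \sub C(X')$. Furthermore, $C(X)$ is countable. Indeed, if $L$ and $L'$ are chains, and $\gamma \in L$ and $\delta \in L'$ are incomparable, then $\Delta(\gamma,\delta)$ is the first place where the functions $\bigcup_{\xi \in L} t_\xi$ and $\bigcup_{\xi \in L'} t_\xi$ disagree. So each pair of chains contributes at most one ordinal.

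For a countable set $C$ of ordinals and $\gamma \in D$, let $\ell_C(\gamma)$ be the sequence of values $t_\gamma(\beta)$ for $\beta \in C \cap \gamma$, listed in increasing order of $\beta$. This is a member of $\theta^{<\w_1}$. If $\gamma,\delta \in X$ are incomparable and $C = C(X)$, then $\ell_C(\gamma)$ and $\ell_C(\delta)$ differ at the entry corresponding to $\Delta(\gamma,\delta)$. In other words,
\begin{equation}
\text{if } \gamma,\delta \in X \text{ and } \ell_{C(X)}(\gamma) = \ell_{C(X)}(\delta), \text{ then } \gamma \preceq \delta \text{ or } \delta \preceq \gamma. \tag{$\dagger$}
\end{equation}

Fix $\chi$ as in Lemma~\ref{lem:color} for $W = \sup D$. For each ordinal $\beta$ lying below some member of $D$, use Definition~\ref{def:thin}(3) to fix a function $\varphi_\beta \colon D \cap \beta \to \theta$ that is one-to-one on chains. Now let $(O,O')$ be a step.

\vspace{2mm}
\noindent\emph{Case 1:} $O' \setminus O$ meets $Y$. Choose a member of $Y \cap (O' \setminus O)$, and let it be the tag.

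\vspace{2mm}
\noindent\emph{Case 2:} $O' \setminus O \sub Z$. Define the \emph{base} of the step to be
$$\gamma = \begin{cases} \min \big( X(O' \setminus O) \cup \{\max X(O)\} \big) & \text{if $X(O)$ has a largest element,} \\ \min X(O' \setminus O) & \text{otherwise.} \end{cases}$$
Note that $\gamma \in X(O')$. If $\gamma$ is the largest element of $X(O')$, leave the step untagged. Otherwise, let $\delta$ be the least element of $X(O')$ above $\gamma$, let $\beta$ be the least element of the support of $t_\delta$ above $\gamma$, and let $C = C(X(O'))$. The tag is
$$\big( \chi(C),\ \ell_C(\gamma),\ \ell_C(\delta),\ t_\delta(\beta),\ \varphi_\beta(\gamma) \big).$$

\vspace{2mm}
We regard the tags from the two cases as distinct. There are at most $\theta$ tags, since $|Y| = |\theta^{<\w_1}| = \theta$. Fix a play of $\MG(J_k)$; we check the two conditions of Lemma~\ref{lem:win}.

For condition (1), a tag from Case 1 occurs only once in the play. Suppose two steps have the same tag from Case 2. Let $\gamma,\delta,\beta,C$ be the data for the earlier step, and let $\gamma',\delta',\beta',C'$ be the data for the later one. Then $C \sub C'$ and $\chi(C) = \chi(C')$, so $C = C'$. Let $O'$ be the second move of the later step. Then $\gamma,\gamma',\delta,\delta' \in X(O')$ and $C = C(X(O'))$. By $(\dagger)$, the nodes $\gamma$ and $\gamma'$ are comparable or equal, and so are $\delta$ and $\delta'$.

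In particular, one of $t_\delta$ and $t_{\delta'}$ extends the other. The longer of the two is one-to-one on its support, and $t_\delta(\beta) = t_{\delta'}(\beta') \neq 0$. Hence $\beta = \beta'$. Now $\varphi_\beta(\gamma) = \varphi_\beta(\gamma')$, and $\varphi_\beta$ is one-to-one on chains, so $\gamma = \gamma'$. Thus steps with the same tag have the same base.

A given $\gamma$ is the base of at most $m+1$ tagged steps of the play. Indeed, at most $m$ steps add a point of $\{\gamma\} \times m$. Any other tagged step $(O,O')$ with base $\gamma$ has $\gamma = \max X(O)$ and adds a point whose first coordinate is above $\gamma$, and this can happen only once. This proves (1).

For condition (2), let $(O,O')$ be an untagged step with base $\gamma$. Then $\gamma = \max X(O')$. By the definition of the base, $O' \setminus O \sub \{\gamma\} \times m$, and if $X(O)$ has a largest element then that element is $\gamma$. Consequently, all the steps in a run of consecutive untagged steps have the same base $\gamma$, and each of them adds a new point of $\{\gamma\} \times m$. Such a run has length at most $m$, which proves (2).

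By Lemma~\ref{lem:win}, \TWO{} has a winning $(m+3)$-tactic, and $m+3 = k+1$.
\end{proof}

\subsection*{The construction of a thin tree}

Our construction uses the following theorem. The case we need is essentially due to Gregory \cite{Gregory}.

\begin{theorem*}[Shelah \cite{Shelah}]
Let $\mu$ be an uncountable cardinal with $2^\mu = \mu^+$. Then $\diamondsuit(E)$ holds for every stationary set $E \sub \set{\delta<\mu^+}{\cf(\delta) \neq \cf(\mu)}$.
\end{theorem*}

\begin{theorem}\label{thm:thin}
Suppose $\mu$ is an infinite cardinal with $\mu^\theta = \mu$ and $2^\mu = \mu^+$. Then there is a thin tree with $D \sub \mu^+$.
\end{theorem}

\begin{proof}
Let $\lambda = \mu^+$ and $E = \set{\delta<\lambda}{\cf(\delta) = \theta}$. Because $\mu^\theta = \mu$, we have $\cf(\mu)>\theta$, so $\diamondsuit(E)$ holds. Fix functions $f_\delta \colon \delta \to \theta$, for $\delta \in E$, such that $\set{\delta \in E}{f \rest \delta = f_\delta}$ is stationary for every $f \colon \lambda \to \theta$.

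By a \emph{string} we mean a function $s$ from an ordinal below $\lambda$ (its \emph{length}) into $\theta$, such that $s$ is one-to-one on its support and $\ran(s)$ is non-stationary in $\theta$. By recursion on $\delta \in E$, we define a string $t_\delta$ of length $\delta$ whose support is unbounded in $\delta$. The idea is to give $\delta$ a predecessor of every color that $f_\delta$ makes available, while setting aside a club of values that will never be used.

Fix $\delta \in E$ and an increasing sequence $\seq{\beta_i}{i<\theta}$ cofinal in $\delta$. We construct an increasing chain of strings $\seq{s_i}{i<\theta}$, each of length less than $\delta$, clubs $G_i \sub \theta$ disjoint from $\ran(s_i)$, and a strictly increasing continuous sequence $\seq{\alpha_i}{i<\theta}$ of nonzero ordinals below $\theta$. Writing $A_i = \set{\alpha_j}{j \leq i}$, we maintain that
$$\textstyle \alpha_i \in \bigcap_{j \leq i} G_j \qquad \text{and} \qquad A_i \cap \ran(s_i) = \emptyset.$$
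Begin with $s_0 = \emptyset$, $G_0 = \theta$, and $\alpha_0 = 1$.

At stage $i+1$, ask whether there is some $\gamma \in E \cap \delta$ with
$$s_i \sub t_\gamma, \qquad f_\delta(\gamma) = i, \qquad A_i \cap \ran(t_\gamma) = \emptyset.$$
If so, let $s = t_\gamma$ for one such $\gamma$. If not, let $s = s_i$. Extend $s$ to a string $s_{i+1}$ of length less than $\delta$ by appending zeros and then a single nonzero value, at a position above $\beta_i$. Choose this value outside the non-stationary set $\ran(s) \cup A_i$. Then pick a club $G_{i+1}$ disjoint from $\ran(s_{i+1})$, and pick $\alpha_{i+1} \in \bigcap_{j \leq i+1} G_j$ above $\alpha_i$.

At a limit stage $i<\theta$, let $s_i = \bigcup_{j<i} s_j$, $G_i = \bigcap_{j<i} G_j$, and $\alpha_i = \sup_{j<i} \alpha_j$. The length of $s_i$ is less than $\delta$ because $\cf(\delta) = \theta$. The set $G_i$ is a club disjoint from $\ran(s_i)$, and $\alpha_i \in G_i$ because each $G_j$ is closed. So our requirements persist.

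Finally, let $t_\delta = \bigcup_{i<\theta} s_i$. This function has domain $\delta$, its support is unbounded in $\delta$, and it is one-to-one on its support. Its range misses the club $\set{\alpha_i}{i<\theta}$, so $t_\delta$ is a string. This completes the recursion.

We claim that $(E,\prec)$ is not special. Let $f \colon \lambda \to \theta$. Given a string $s$, a set $A \in [\theta]^{<\theta}$, and $i<\theta$, let $g(s,A,i)$ be the least $\gamma \in E$ with
$$s \sub t_\gamma, \qquad f(\gamma) = i, \qquad A \cap \ran(t_\gamma) = \emptyset,$$
if there is one. A string has support of size at most $\theta$, so there are at most $\mu^\theta = \mu$ strings of each length. There are also at most $\mu$ pairs $(A,i)$. Hence there is a club of ordinals $\delta<\lambda$ such that $g(s,A,i)<\delta$ whenever it is defined and $s$ has length less than $\delta$. Choose $\delta \in E$ in this club with $f_\delta = f \rest \delta$.

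Let $i = f(\delta)$, and consider $s_i$ and $A_i$ from the construction of $t_\delta$. The ordinal $\delta$ itself shows that $g(s_i,A_i,i)$ is defined, and therefore $g(s_i,A_i,i)<\delta$. So the question asked at stage $i+1$ had a positive answer, and we chose some $\gamma \in E \cap \delta$ with $f(\gamma) = i$ and $t_\gamma \sub s_{i+1} \sub t_\delta$. Thus $\gamma \prec \delta$ and $f(\gamma) = f(\delta)$, proving the claim.

Let $\kappa \leq \lambda$ be least such that $E \cap \kappa$ is not special, and let $D = E \cap \kappa$. Then $\seq{t_\delta}{\delta \in D}$ is a thin tree.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose there is an infinite cardinal $\mu$ with $\mu^{\cc^+} = \mu$ and $2^\mu = \mu^+$. Then for every $k \geq 1$ there is a free ideal $J_k$ such that \TWO{} has a winning $(k+1)$-tactic in $\MG(J_k)$, but no winning $k$-tactic.
\end{theorem}

\begin{proof}
For $k \leq 2$, use Examples \ref{ex:one} and \ref{ex:two}. For $k \geq 3$, combine Theorems \ref{thm:ideal} and \ref{thm:thin}.
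\end{proof}

\begin{corollary}
If Scheepers' problem has a negative answer, then $2^\mu > \mu^+$ for every strong limit cardinal $\mu$ with $\cf(\mu)>\cc^+$. In particular, the answer is positive if \sch{} holds, if $0^\sharp$ does not exist, or if there is a strongly compact cardinal.
\end{corollary}

\begin{proof}
Every strong limit cardinal $\mu$ with $\cf(\mu)>\cc^+$ satisfies $\mu^{\cc^+} = \mu$, which gives the first assertion. There is a proper class of singular cardinals of this kind, and \sch{} at any one of them says that $2^\mu = \mu^+$. By Jensen's covering theorem, \sch{} holds if $0^\sharp$ does not exist, and by a theorem of Solovay it holds above a strongly compact cardinal. (See \cite[Chapters 18 and 20]{Jech}.)
\end{proof}

Under \gch{} we may take $\mu = \aleph_3$, so that all the ideals $J_k$ live on sets of size at most $\aleph_4$.

\section{A version in \zfc}\label{sec:zfc}

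Thinness was needed only to deal with moves that meet many branches of the tree. If such moves are forbidden, then Kurepa's tree is enough. Games with restrictions on \ONE's moves are also studied in \cite{BJS}.

\begin{theorem}\label{thm:zfc}
For every $k \geq 1$, there are a free ideal $J$ and a family $\A \sub \gen J$ such that \TWO{} has a winning $(k+1)$-tactic in $\MG(\A,J)$, but no winning $k$-tactic.
\end{theorem}

\begin{proof}
By Example~\ref{ex:one} we may assume $k \geq 2$. Let $m = k-2$, and let $T^*$ be the tree from Example~\ref{ex:two}. Let $Z$ be the disjoint union of $T^*$ and $T^* \times m$, let $P$ be the power set of $Z$, and let $J = J(P)$. Let $\A$ consist of the sets
$$B(t,j) = Y \cup \set{s}{s \preceq t} \cup \big( \set{s}{s \prec t} \times m \big) \cup \big( \{t\} \times j \big)$$
for $t \in T^*$ and $j \leq m$. Observe that $B(s,i) \subsetneq B(t,j)$ if and only if either $s \prec t$, or $s=t$ and $i<j$. Since $T^*$ has no maximal node, \ONE{} always has a legal move. By Lemma~\ref{lem:lose}, \TWO{} has no winning $k$-tactic.

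If $s \prec t$, tag the step from $B(s,i)$ to $B(t,j)$ with the ordinal $t(\mathrm{dom}(s))$. Leave all other steps untagged. The nodes appearing in a play form a chain, whose union is a one-to-one function, so no tag occurs twice. At most $m$ consecutive steps are untagged. By Lemma~\ref{lem:win}, \TWO{} has a winning $(k+1)$-tactic.
\end{proof}

In view of Theorem~\ref{thm:ideal}, a positive answer to the following question would remove the cardinal arithmetic hypothesis from the main theorem.

\begin{question}
Does \zfc{} prove that there is a thin tree?
\end{question}

\end{document}
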